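\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\F}{\mathbb{F}_{p}}

\title{A Short Classification of Skew Braces and\\
Hopf-Galois Structures of Heisenberg Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p>3$, Nejabati Zenouz classified the skew braces whose additive
group is the Heisenberg group of order $p^{3}$, and counted the Hopf-Galois
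structures of this type. We give a short elementary proof of these results.
Each of the skew braces either comes from a $2\times2$ matrix, unique up to
similarity, or supplies a basis in which it is described by two scalars. The
automorphism group, socle and annihilator can be read from this description.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

The braces of W.~Rump \cite{Rump} and the skew braces of L.~Guarnieri and
L.~Vendramin \cite{GV} are tools for studying set-theoretic solutions of the
Yang-Baxter equation. Hopf-Galois theory goes back to S.~Chase and M.~Sweedler
\cite{CS}, and for separable field extensions it was translated into group
theory by C.~Greither and B.~Pareigis \cite{GP} and N.~Byott \cite{Byott}. Both
subjects lead to regular subgroups of holomorphs, as is explained in the
appendix to \cite{SV}.

D.~Bachiller \cite{Bach} determined the braces of order $p^{3}$, and
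K.~Nejabati Zenouz \cite{NZthesis} the skew braces and Hopf-Galois structures
of that order. The Heisenberg type appeared in \cite{NZ}. There the regular
subgroups are sorted by the order of their image in the automorphism group, and
their powers and conjugates are computed in coordinates.

The closest work to ours is the recent paper \cite{NZnew}, in which Nejabati
Zenouz gives much shorter proofs for all types of order $p^{3}$ and verifies
them in Lean. The method, as set out in Sections 1 and 2.5 of that paper, is to
list by parameters the regular subgroups of a Sylow subgroup of the holomorph,
to find how automorphisms change the parameters, and to count orbits. The
Heisenberg type is deduced from the elementary abelian type by a change of
addition due to R.~Baer \cite{Baer}, which was applied to skew braces in
\cite{EGGK,Dam}. There is also a route through Lie theory, which we do not use:
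see S.~Trappeniers \cite{Trap} for the Lazard correspondence for skew braces,
and D.~Burde, C.~Ender and W.~Moens \cite{BEM} for post-Lie structures on
Heisenberg Lie algebras.

We too begin with Baer's change of addition. The simplification comes after
that step: we let the skew brace choose its own basis. There are three cases.
In the first no basis is needed, and the problem becomes similarity of
$2\times2$ matrices. In the second, one vector $u$ determines the whole basis,
and the two structure constants do not depend on $u$. In the third, one basis
vector is a commutator, and only a rescaling of two constants remains. Thus we
need no classification of braces of type $C_{p}^{3}$, no formula for a general
element of a regular subgroup in the last two cases, and no general formula for
conjugation in the holomorph.

Two further ingredients are known. Dividing into cases according to the socle
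follows \cite{Bach}. The construction in the first case, from bilinear maps or
endomorphisms, is familiar from \cite{Car,CarS}; the same matrices occur, under
a twisted congruence, in \cite[Section 4]{NZ} and, for other additive groups,
in \cite[Theorem 7.1]{LWG}. The results themselves are those of \cite{NZ}, and
our contribution is the proof.

The rest of this section fixes terminology and states the results. Sections
\ref{S2} and \ref{S3} contain the standard material that we need, and the
classification is proved in Section \ref{S4}.

\subsection{Background}

A \textit{skew brace} is a set $B$ with two group operations $\oplus$ and
$\odot$ such that, for each $x\in B$, the map
\[\lambda_{x}:y\longmapsto\ominus x\oplus(x\odot y)\]
is an automorphism of $(B,\oplus)$. Its \textit{type} is the isomorphism class
of $(B,\oplus)$, and $(B,\odot)$ is its \textit{multiplicative group}. We write
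$\widetilde{e}(G,N)$ for the number of isomorphism classes of skew braces of
type $N$ with multiplicative group isomorphic to $G$.

Let $L/K$ be a finite Galois extension with group $G$. A \textit{Hopf-Galois
structure} on $L/K$ is a $K$-Hopf algebra $H$, with an action making $L$ an
$H$-module algebra, for which the natural map $L\otimes_{K}H\to\End_{K}(L)$ is
bijective. By \cite{GP}, these structures correspond to the regular groups of
permutations of $G$ that are normalised by the left translations. The
isomorphism class of the regular group is the \textit{type} of the structure,
and $e(G,N)$ denotes the number of structures of type $N$.

The \textit{holomorph} $\Hol(N)$ of a group $(N,\oplus)$ is the group of
permutations $y\mapsto x\oplus\gamma(y)$ of $N$, where $x\in N$ and
$\gamma\in\Aut(N)$. The following is the only result from Hopf-Galois theory
that we use.

\begin{theorem}[N.~Byott \cite{Byott}]\label{TB}
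Let $G$ and $N$ be finite groups of the same order, and let $e'(G,N)$ be the
number of regular subgroups of $\Hol(N)$ isomorphic to $G$. Then
\[e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\,e'(G,N).\]
\end{theorem}

\subsection{Summary of the main results}

Throughout, $p>3$ is a prime and $M_{1}$ is the Heisenberg group, that is, the
nonabelian group of order $p^{3}$ and exponent $p$. We prove the two main
theorems of \cite{NZ}.

\begin{theorem}\label{T2}
Up to isomorphism, there are $2p^{2}-p+3$ skew braces of type $M_{1}$ with
multiplicative group $M_{1}$, and $2p+1$ with multiplicative group $C_{p}^{3}$.
There are no other skew braces of type $M_{1}$.
\end{theorem}

\begin{theorem}\label{T3}
A Galois extension with group $M_{1}$ has $(2p^{3}-3p+1)p^{2}$ Hopf-Galois
structures of type $M_{1}$, and one with group $C_{p}^{3}$ has
$(p^{3}-1)(p^{2}+p-1)p^{2}$. A Galois extension with any other group has none.
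\end{theorem}

Both theorems are contained in Proposition \ref{Pmain}. Subsection \ref{SS}
lists the skew braces with their automorphism groups, socles and annihilators.

\section{Preliminaries}\label{S2}

\subsection{Skew braces and regular subgroups of holomorphs}\label{SB1}

We recall the dictionary of \cite[Section 4]{GV}. Fix a finite group
$(N,\oplus)$ with neutral element $0$. By a \textit{law} on $N$ we mean an
operation $\odot$ that makes $(N,\oplus,\odot)$ a skew brace. Equivalently, it
is a group operation with neutral element $0$ whose left translations
\[m_{x}:y\longmapsto x\odot y\]
all lie in $\Hol(N)$. These translations form a regular subgroup isomorphic to
$(N,\odot)$. Conversely, a regular subgroup contains exactly one element
$m_{x}$ with $m_{x}(0)=x$ for each $x$, and $x\odot y=m_{x}(y)$ is a law.

Hence $e'(G,N)$ is the number of laws with $(N,\odot)\cong G$. The group
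$\Aut(N)$ acts on these laws by transport of structure. There are
$\widetilde{e}(G,N)$ orbits, and the stabiliser of a law is the automorphism
group of the skew brace.

\subsection{Small $p$-groups}

We use four textbook facts. A group of order $p^{2}$ is abelian. In a
nonabelian group of order $p^{3}$, the centre has order $p$ and equals the
commutator subgroup. A group of order $p^{3}$ and exponent $p$ is isomorphic to
$C_{p}^{3}$ or $M_{1}$. A $p$-group acting linearly on a nonzero finite
$\F$-vector space fixes a nonzero vector.

\section{The Heisenberg group $M_{1}$}\label{S3}

Let $W=\F^{3}$, and put
\[[x,y]=(0,\,0,\,x_{1}y_{2}-x_{2}y_{1}),\qquad Z=\F\,(0,0,1),\qquad V=W/Z.\]
The bracket induces a nondegenerate alternating map $V\times V\to Z$, which we
write in the same way. The operation
\[x\oplus y=x+y+\tfrac12[x,y]\]
makes $W$ a group in which the $k$-th multiple of $x$ is $kx$ and the
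commutator of $x$ and $y$ is $[x,y]$. We may therefore take
$M_{1}=(W,\oplus)$, with centre $Z$. Put $\Gamma=\Aut(M_{1})$.

A \textit{frame} is a triple $(u,v,w)$ in $W$ with $w=[u,v]\neq0$. Every frame
is a basis of $W$.

\begin{proposition}\label{PH}
\begin{enumerate}[(i)]
\item The group $\Gamma$ consists of the linear bijections $\gamma$ of $W$ with
$\gamma[x,y]=[\gamma x,\gamma y]$. It acts simply transitively on the frames,
it has order $(p^{3}-p)(p^{3}-p^{2})$, and it maps onto $\GL(V)$.
\item The group $\Hol(M_{1})$ consists of the affine maps
$y\mapsto x+\gamma(y)$ with $x\in W$ and $\gamma\in\Gamma$.
\item If $g\in\Hol(M_{1})$ has $p$-power order, then $g^{p}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) An automorphism of $M_{1}$ preserves multiples and commutators, so it also
preserves $x+y=x\oplus y\oplus(-\frac12[x,y])$. The converse is clear. It
follows that $\Gamma$ permutes the frames and contains the linear map taking
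any frame to any other. To choose a frame is to choose $u\notin Z$ and then
$v\notin\F u+Z$, which gives the order. Every basis of $V$ lifts to such a pair
$u,v$, which gives the last claim.

(ii) The map $\iota_{x}:y\mapsto y+\frac12[x,y]$ lies in $\Gamma$, and
$x\oplus\gamma(y)=x+\iota_{x}\gamma(y)$.

(iii) By (ii), $\Hol(M_{1})$ embeds in $\GL_{4}(\F)$. There $g$ is unipotent,
so $(g-1)^{4}=0$. As $p>3$, we get $g^{p}-1=(g-1)^{p}=0$.
\end{proof}

\section{Skew braces of $M_{1}$ type}\label{S4}

\begin{proposition}\label{Pmain}
We have
\begin{align*}
\widetilde{e}(M_{1},M_{1})&=2p^{2}-p+3,&
e(M_{1},M_{1})&=(2p^{3}-3p+1)p^{2},\\
\widetilde{e}(C_{p}^{3},M_{1})&=2p+1,&
e(C_{p}^{3},M_{1})&=(p^{3}-1)(p^{2}+p-1)p^{2},
\end{align*}
and $\widetilde{e}(G,M_{1})=e(G,M_{1})=0$ for all other groups $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{PH}(iii), the multiplicative group of a law on $M_{1}$ has
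exponent $p$. It is thus $C_{p}^{3}$ if the law is commutative, and $M_{1}$ if
not. Below we divide the laws into three cases, and Lemmas \ref{LI}, \ref{LII}
and \ref{LIII} give these numbers.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{commutative}}&
\multicolumn{2}{c}{\text{not commutative}}\\
&\text{classes}&\text{laws}&\text{classes}&\text{laws}\\ \hline
\text{Case I}&p+1&p^{3}&p^{2}-1&p^{4}-p^{3}\\
\text{Case II}&p&p(p^{3}-p)&p^{2}-p&(p^{2}-p)(p^{3}-p)\\
\text{Case III}&0&0&4&p^{2}(p^{3}-p)\\ \hline
\text{Total}&2p+1&(p^{2}+p-1)p^{2}&2p^{2}-p+3&(2p^{3}-3p+1)p^{2}
\end{array}
\]
Now apply Subsection \ref{SB1} and Theorem \ref{TB}, noting that
$|\GL_{3}(\F)|/|\Gamma|=p^{3}-1$.
\end{proof}

We now prepare for the lemmas. Let $\odot$ be a law on $M_{1}$ and let
$G=(W,\odot)$. By Proposition \ref{PH}(ii) we have $m_{x}(y)=x+\mu_{x}(y)$, and
the linear parts form a homomorphism $\mu:G\to\Gamma$. Put
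$x*y=\mu_{x}(y)-y$. This is linear in $y$, though not always in $x$, and
\begin{align}
x\odot y&=x+y+x*y,\label{E1}\\
(x\odot y)*t&=x*t+y*t+x*(y*t).\label{E2}
\end{align}
In particular, $x$ and $y$ commute in $G$ if and only if $x*y=y*x$. For subsets
$S,T\subseteq W$ we write $S*T$ for the set of all $s*t$ with $s\in S$ and
$t\in T$.

The $p$-group $\mu(G)$ fixes a nonzero vector of $V$. Let $P/Z$ be the line
that this vector spans. Then $[P,P]=0$, and $\mu(G)$ acts trivially on each of
the one-dimensional spaces $W/P$, $P/Z$ and $Z$. That is,
\begin{equation}\label{E3}
W*W\subseteq P,\qquad W*P\subseteq Z,\qquad W*Z=0.
\end{equation}
Equations (\ref{E1})--(\ref{E3}) have three immediate consequences.
\begin{enumerate}[(a)]
\item Reduction modulo $P$ is a homomorphism $G\to W/P$, reduction modulo $Z$
is a homomorphism $(P,\odot)\to P/Z$, and $x\odot z=x+z$ for $x\in W$,
$z\in Z$. So if $(u,v,w)$ is a frame with $v\in P$, then $v,w$ generate
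$(P,\odot)$ and $u,v,w$ generate $G$.
\item The group $(P,\odot)$ has order $p^{2}$ and so is abelian. Hence
$Z*P=P*Z=0$.
\item If $S$ is a subgroup of $G$ and $S*t\subseteq Z$, then $x\mapsto x*t$ is
a homomorphism $S\to Z$.
\end{enumerate}

The three cases, each of which is preserved by $\Gamma$, are
\[
\begin{array}{ll}
\textbf{Case I:}&Z*W=0\ \text{ and }\ W*W\subseteq Z,\\
\textbf{Case II:}&Z*W=0\ \text{ and }\ W*W\not\subseteq Z,\\
\textbf{Case III:}&Z*W\neq0.
\end{array}
\]
In Cases I and II the subgroup $Z$ is central in $G$ and lies in $\Ker\mu$. So
by (a) and (\ref{E3}), the product $x*y$ then depends only on the classes
$\bar{x},\bar{y}\in V$.

\begin{lemma}\label{LI}
The laws in Case I are the $p^{4}$ operations
\[x\odot y=x+y+[A\bar{x},\bar{y}],\qquad A\in\End(V).\]
The group $\Gamma$ acts on them by conjugating $A$, and the law is commutative
if and only if $\tr A=0$. The $p^{3}$ commutative laws form $p+1$ isomorphism
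classes, and the others form $p^{2}-1$ classes.
\end{lemma}

\begin{proof}
In Case I we have $x\odot y\equiv x+y$ modulo $Z$, so (c) shows that $*$ is a
bilinear map $V\times V\to Z$. The bracket is nondegenerate on $V$, so
$x*y=[A\bar{x},\bar{y}]$ for a unique $A$. Conversely, for every $A$ the
displayed operation is associative by bilinearity, has neutral element $0$, and
has its left translations in $\Hol(M_{1})$. So it is a law, clearly in Case I.

If $\gamma\in\Gamma$ induces $\bar{\gamma}$ on $V$, then
$\gamma[A\bar{x},\bar{y}]=[\bar{\gamma}A\bar{x},\bar{\gamma}\bar{y}]$, so
$\gamma$ replaces $A$ by $\bar{\gamma}A\bar{\gamma}^{-1}$. Also
\[x*y-y*x=[A\bar{x},\bar{y}]+[\bar{x},A\bar{y}]=(\tr A)[x,y].\]
The similarity classes of $2\times2$ matrices consist of $p$ scalar classes and
one non-scalar class for each of the $p^{2}$ characteristic polynomials. Of
these, $1+p$ have trace zero.
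\end{proof}

For the other two cases, define the \textit{table} of a law in a frame
$(u,v,w)$ to be the list of the nine products $x*y$ with $x,y\in\{u,v,w\}$,
expressed in that frame. We need two kinds of table, in which all products not
shown are zero:
\[
\begin{array}{lll}
\mathrm{II}(b,c):&u*u=v,\quad v*u=bw,\quad u*v=cw&\quad(b,c\in\F),\\[2pt]
\mathrm{III}(a,b):&w*u=av,\quad u*u=bw&\quad(a\in\F^{\times},\ b\in\F).
\end{array}
\]

\begin{lemma}\label{LE}
In a given frame, each of these tables is the table of exactly one law. The law
$\mathrm{II}(b,c)$ is in Case II, and it is commutative if and only if $b=c$.
The law $\mathrm{III}(a,b)$ is in Case III, and its group $G$ has centre
$\F v$.
\end{lemma}

\begin{proof}
To give the table is to give the maps $m_{u},m_{v},m_{w}$. In coordinates with
respect to the frame, they send $(x_{1},x_{2},x_{3})$ to the following points.
\[
\begin{array}{c|l|l}
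&\mathrm{II}(b,c)&\mathrm{III}(a,b)\\ \hline
m_{u}&(x_{1}+1,\ x_{2}+x_{1},\ x_{3}+cx_{2})&(x_{1}+1,\ x_{2},\ x_{3}+bx_{1})\\
m_{v}&(x_{1},\ x_{2}+1,\ x_{3}+bx_{1})&(x_{1},\ x_{2}+1,\ x_{3})\\
m_{w}&(x_{1},\ x_{2},\ x_{3}+1)&(x_{1},\ x_{2}+ax_{1},\ x_{3}+1)
\end{array}
\]
The linear parts are unitriangular, so by Proposition \ref{PH} these maps lie
in $\Hol(M_{1})$ and have order $p$. For $\mathrm{II}(b,c)$, the map $m_{w}$
commutes with the other two and $m_{u}m_{v}=m_{w}^{c-b}m_{v}m_{u}$. For
$\mathrm{III}(a,b)$, the map $m_{v}$ commutes with the other two and
$m_{w}m_{u}=m_{v}^{a}m_{u}m_{w}$. In both cases the three maps therefore
generate a group of order at most $p^{3}$. This group is transitive, since
$m_{v},m_{w}$ act on the plane $x_{1}=0$ as the translations by $v,w$, and
$m_{u}$ increases $x_{1}$ by $1$. So it is regular, and it is the only regular
subgroup containing the three maps. The other claims follow from the tables and
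the relations.
\end{proof}

Recall that $\Gamma$ is simply transitive on frames. By Lemma \ref{LE}, if a
law has one of these tables in some frame, then the laws isomorphic to it are
exactly those having the same table in some frame. Moreover, its automorphism
group acts simply transitively on the frames in which it has that table.

\begin{lemma}\label{LII}
The $p^{2}$ laws $\mathrm{II}(b,c)$ represent the isomorphism classes in Case
II without repetition. The automorphism group of each acts simply transitively
on $W\setminus P$, and each class contains $p^{3}-p$ laws.
\end{lemma}

\begin{proof}
Take a law in Case II. The group $G/Z$ has order $p^{2}$, so it is abelian, and
$\mu$ factors through it. By (\ref{E1}) and (\ref{E2}) this gives
\[x*y\equiv y*x\pmod{Z},\qquad x*(y*t)=y*(x*t).\]
The first relation shows that $P*W\subseteq Z$, that is, $\mu(P)$ acts
trivially on $V$.

Let $u$ be \textit{any} element of $W\setminus P$. As $u$ and $P$ generate $G$
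and $W*W\not\subseteq Z$, the map $\mu_{u}$ acts nontrivially on $V$. Hence
$v=u*u$ lies in $P\setminus Z$, and with $w=[u,v]$ we obtain a frame. The
products $v*u$ and $u*v$ lie in $Z$, say $v*u=bw$ and $u*v=cw$, and
\[v*v=v*(u*u)=u*(v*u)=0.\]
So the table in this frame is $\mathrm{II}(b,c)$. Conversely, every frame with
a table of this kind arises in this way, since $v=u*u\in P$ forces $u\notin P$.

To see that $b$ and $c$ do not depend on $u$, we show that
\[y*x=b[x,y],\qquad x*y=c[x,y]\qquad\text{for all }x\in W,\ y\in P.\]
By (a) and (c), both sides of the first equation are linear in $x$ and are
homomorphisms in $y\in(P,\odot)$. Likewise, both sides of the second are linear
in $y$ and are homomorphisms in $x\in G$. So it suffices to take
$x\in\{u,v,w\}$ and $y\in\{v,w\}$, where the equations hold by the table.

Thus the law determines $(b,c)$, and it has the table $\mathrm{II}(b,c)$ in
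exactly one frame for each $u\notin P$. Its class therefore has
$|\Gamma|/(p^{3}-p^{2})=p^{3}-p$ elements.
\end{proof}

\begin{lemma}\label{LIII}
Let $\delta\in\F^{\times}$ be a non-square. The four laws $\mathrm{III}(a,b)$
with $a\in\{1,\delta\}$ and $b\in\{0,1\}$ represent the isomorphism classes in
Case III without repetition. The automorphism group has order $2p(p-1)$ if
$b=0$, and $2p$ if $b=1$. There are $p^{2}(p^{3}-p)$ laws in Case III, and none
is commutative.
\end{lemma}

\begin{proof}
Take a law in Case III, and choose $z\in Z$ and $u\in W$ with $z*u\neq0$. Then
$\mu$ is injective on $Z$, and $u\notin P$ by (b). As $u*z=0$, the commutator
$v$ defined by
\begin{equation}\label{E4}
z\odot u=v\odot u\odot z
\end{equation}
is nontrivial, so it generates the centre of $G$. Being a commutator, it
satisfies $v\in P$ by (a) and $v*P=0$ by (c). Put $d=v*u=u*v$, an element of
$Z$. Expanding (\ref{E4}) with (\ref{E1}) gives $z*u=v+d$. Since $\mu_{z}$ and
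$\mu_{v}$ fix $P$ pointwise, we find
\[\mu_{z}\mu_{u}(u)=u+u*u+v+d,\qquad
\mu_{v}\mu_{u}\mu_{z}(u)=u+u*u+v+3d.\]
These are equal by (\ref{E4}), so $d=0$.

Therefore $z*u=v$ and $\mu_{v}=1$. It follows that $v\notin Z$, that the centre
of $G$ is $\F v$, and that $W*v=v*W=0$. Hence $W*P=0$, and by (\ref{E2}) the
map $x\mapsto x*t$ is a homomorphism $G\to(P,+)$ for every $t\in W$. In
particular
\[(u+kz)*(u+kz)=(u\odot kz)*u=u*u+kv\qquad(k\in\F).\]
After replacing $u$ by a suitable $u+kz$, we have $u*u\in Z$ and still
$z*u=v$. With $w=[u,v]$, the table in the frame $(u,v,w)$ is now
$\mathrm{III}(a,b)$ for some $a\neq0$ and $b$.

Next we find all frames $(u',v',w')$ with a table of this kind. By Lemma
\ref{LE} we need $v'\in\F v$, and so $u'\notin P$. We also need $u'*u'\in Z$,
which is equivalent to $u'*u\in Z$ because $W*P=0$. The elements $x$ with
$x*u\in Z$ form the kernel of a surjective homomorphism $G\to P/Z$. This kernel
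has order $p^{2}$, so it is generated by $u$ and $v$. With powers taken in $G$,
the candidates are thus
\begin{equation}\label{E5}
u'=u^{s}\odot v^{r},\qquad v'=qv,\qquad w'=sq\,w
\qquad(s,q\in\F^{\times},\ r\in\F).
\end{equation}
Here $u'\equiv su$ modulo $P$, so $w'*u'=s^{2}q\,(w*u)$ and
$u'*u'=s^{2}(u*u)$, while the other seven products vanish. The table in the
frame (\ref{E5}) is therefore
\[\mathrm{III}(s^{2}a,\ sq^{-1}b).\]
This gives the four classes. The table is unchanged exactly when $s=\pm1$ and,
if $b\neq0$, also $q=s$. This gives the automorphism groups, and the number of
laws is
\[\frac{2|\Gamma|}{2p(p-1)}+\frac{2|\Gamma|}{2p}
=\frac{|\Gamma|}{p-1}=p^{2}(p^{3}-p).\qedhere\]
\end{proof}

This completes the proof of Proposition \ref{Pmain}, and so of Theorems
\ref{T2} and \ref{T3}.

\subsection{Socle and annihilator of skew braces of $M_{1}$ type}\label{SS}

The \textit{socle} $\Soc(B)$ of a skew brace $B$ is the intersection of
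$\Ker\lambda$ with the centre of $(B,\oplus)$. The \textit{annihilator}
$\Ann(B)$ is the intersection of $\Soc(B)$ with the centre of $(B,\odot)$. For
a law on $M_{1}$ and $z\in Z$ we have $\lambda_{z}=\mu_{z}$, so
\[\Soc(B)=\{z\in Z\mid z*W=0\}.\]
As $W*Z=0$, this set is central in $(B,\odot)$, and $\Ann(B)=\Soc(B)$. The
complete list of skew braces of type $M_{1}$ is thus as follows.
\begin{itemize}
\item The laws $x\odot y=x+y+[A\bar{x},\bar{y}]$, one for each similarity class
of $A\in\End(V)$. The multiplicative group is $C_{p}^{3}$ if $\tr A=0$, and
$M_{1}$ otherwise. The automorphism group is the preimage in $\Gamma$ of the
centraliser of $A$ in $\GL(V)$. Here $\Soc(B)=\Ann(B)=Z$.
\item The laws $\mathrm{II}(b,c)$ with $b,c\in\F$. The multiplicative group is
$C_{p}^{3}$ if $b=c$, and $M_{1}$ otherwise. The automorphisms are the elements
of $\Gamma$ with $u\mapsto u'$ and $v\mapsto u'*u'$, where
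$u'\notin\F v+Z$. Here $\Soc(B)=\Ann(B)=Z$.
\item The laws $\mathrm{III}(a,b)$ with $a\in\{1,\delta\}$ and $b\in\{0,1\}$.
The multiplicative group is $M_{1}$. The automorphisms send $(u,v,w)$ to the
frames (\ref{E5}) with $s=\pm1$, and with $q=s$ if $b=1$. Here
$\Soc(B)=\Ann(B)=0$.
\end{itemize}

\end{document}
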